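\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\wt}{\widetilde}
\newenvironment{pf}{\noindent Proof.\ }{\hfill q.e.d.\par\medskip}

\begin{document}
\centerline{\bf The Genus of Legendrian Varieties}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that an irreducible Legendrian subvariety of degree $d$ of
$\PP^{2n+1}$, with arbitrary singularities, has geometric genus at most
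$C(n)\,d^{\,2-2/(n+2)}$. The exponent is optimal in every dimension.
\end{abstract}

\section{Introduction}

Castelnuovo bounded the genus of a projective curve in terms of its degree.
Harris \cite{Ha} and Zak \cite{Za} obtained such bounds for the geometric
genus and the Betti numbers of varieties of dimension $n$ and degree $d$.
They have order $d^{n+1}$. Bryant \cite{Br}, Landsberg and Manivel \cite{LM}
and Buczy\'nski \cite{Bu} constructed many Legendrian subvarieties of
$\PP^{2n+1}$. Relations between their Chern classes are given in \cite{LM},
and Ye \cite{Ye} bounds the degree of their dual varieties from below.
Ara\'ujo and Neto \cite{AN} studied the local moduli problem for Legendrian
curves by means of their plane projections. The global moduli problem
begins with the question of Castelnuovo: how large can the genus be in a
given degree? We know of no earlier answer that uses the contact condition.

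Here we answer this question in all dimensions, up to a constant factor.
Let $\wt X$ be a resolution of an irreducible Legendrian variety
$X\subset\PP^{2n+1}$ of degree $d$. We show that
\begin{equation}\label{main}
h^0(\wt X,\Omega^q)\le C(n)\,d^{\,2-2/(q+2)},\qquad 1\le q\le n,
\end{equation}
and that the exponent is optimal for all $n$ and $q$. Thus the genus of a
Legendrian variety is subquadratic in the degree in every dimension. The
bound for $q=n$ also holds for the canonical volume and, when $X$ is smooth,
for the Betti and Chern numbers. Passing to conormal varieties, we get a
sharp bound for the geometric genus of any projective variety in terms of
the sum of its polar degrees. Our extremal examples are singular, and we do
not determine the best exponent for smooth $X$.

Counting the equations of $X$ leads only to the exponent $2-1/(n+1)$ for
$q=n$. For curves this is the exponent $3/2$ that Ellenberg, Solymosi and
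Zahl \cite{ESZ} found for tangencies by lifting plane curves to contact
space. The optimal exponent for curves is $4/3$, as in the
Szemer\'edi--Trotter theorem (see \cite{Le} for a recent algebraic proof of
that theorem). To reach the optimal exponents we attach to a projection of
$X$ a logarithmic Higgs bundle of large rank, which the cusps of the
projection make very unstable. The model is Simpson's proof of the
Miyaoka--Yau inequality \cite{Si}, and we use the Bogomolov inequality of
Mochizuki \cite{Mo}.

Section 2 describes the projection of a Legendrian variety to a
hypersurface. Section 3 relates the equations of $X$ to a Hilbert function
and to vector fields on $X$. Section 4 contains the extremal examples.
Section 5 bounds the Hilbert function from above, which is the main step.
Section 6 derives (\ref{main}) and its consequences.

\section{Hypersurfaces versus Legendrian varieties}

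We write $a\lesssim b$ if $a\le Cb$, where $C>0$ depends only on the
dimension of the ambient space.

Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n+2$,
$n\ge1$. An irreducible variety $X\subset\PP(V)$ is \emph{Legendrian} if the
cone $\widehat X\subset V$ is Lagrangian at its smooth points. A symplectic
basis gives an affine chart with coordinates
$(x_1,\dots,x_n,p_1,\dots,p_n,z)$, in which the contact form is
\[
\alpha=dy-\sum p_i\,dx_i,\qquad y=z+\tfrac12\sum x_ip_i .
\]
A variety of dimension $n$ that meets the chart is Legendrian if and only if
$\alpha$ vanishes on its smooth locus.

Fix a Legendrian variety $X$ of degree $d\ge2$. Let $\wt X$ be the
functorial resolution of its normalization, and let $H$ be the pullback of
the hyperplane class. For $0\le q\le n$ let $X_q\subset\wt X$ be the
intersection of $n-q$ general hyperplanes. It is smooth, and irreducible if
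$q\ge1$. Let $g$ be the genus of $X_1$, and set
\[
k=1+g/d,\qquad \kappa=2g-2+2d .
\]
Then $kd\le\kappa\le2kd$.

The symplectic group is transitive on $\PP(V)$. By Kleiman's theorem a
general Lagrangian subspace $\PP^n$ does not meet $X$. Projection from it is
a finite map $X\to\PP^n$ of degree $d$. The ramification divisor
$\mathcal R$ of $\wt X\to\PP^n$ satisfies
$\mathcal R\cdot H^{n-1}=\kappa$. Choose the basis so that the projection is
$(x_1,\dots,x_n)$, and so that no component of $\mathcal R$ maps onto the
hyperplane at infinity. Let $X^\circ$ be the affine part of $X$.

Set $\K=\C(x_1,\dots,x_n)$. Let $\Gamma\subset\A^{n+1}_\K$ be the generic
fibre of $X^\circ\to\A^n$. It is an integral scheme of dimension $0$ and
degree $d$. Both $(z,p)$ and $(y,p)$ are affine coordinates on
$\A^{n+1}_\K$.

Set $m=n+1$. The \emph{front} of $X$ is the closure $Y\subset\PP^m$ of the
image of $X^\circ$ by $(x,y)$. The map $X^\circ\to Y\cap\A^m$ is finite. It
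is birational because $p_i=\partial y/\partial x_i$. Hence the affine part
of the normalization $\wt Y$ of $Y$ is the normalization of $X^\circ$. The
\emph{degree} of a divisor on $\wt Y$ is its degree on the inverse image of
a general plane of $\PP^m$.

We will use several times the following computation, valid for any reduced
hypersurface of a smooth variety of dimension $m$. Let $b$ be a prime
divisor of the normalization and let $Z$ be its image. At a general point of
$Z$ take analytic coordinates $(w_1,w_2,\zeta_3,\dots,\zeta_m)$ with
$Z=\{w_1=w_2=0\}$. On the normalization take coordinates $(t,\zeta)$ with
$b=\{t=0\}$. Let $a_i$ be the order of $w_i$ along $b$, and set
$\mu_b=\min(a_1,a_2)$. The maximal minors of the Jacobian matrix of
$(t,\zeta)\mapsto(w,\zeta)$ are, up to sign, the components of the conormal
vector $\beta$ given by
\begin{gather*}
\beta(\partial_{w_1})=\partial_tw_2,\qquad
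\beta(\partial_{w_2})=-\partial_tw_1,\\
\beta(\partial_{\zeta_l})=\partial_tw_1\,\partial_{\zeta_l}w_2
-\partial_tw_2\,\partial_{\zeta_l}w_1 .
\end{gather*}
Their orders along $b$ are
\begin{equation}\label{orders}
a_2-1,\qquad a_1-1,\qquad\text{and at least } a_1+a_2-1 .
\end{equation}

\begin{lemma}\label{front}
\emph{(a)} We have $\deg Y\le2^nd$. If a rank one sheaf $N$ on $\wt Y$ is
generated by polynomials of degree at most $2$ in $(x,p,z)$, then
$0\le\deg N\le2^nd$.

\emph{(b)} We have $\sum_b(\mu_b-1)\deg b\ge\kappa$, where $b$ runs over the
prime divisors of the affine part of $\wt Y$.
\end{lemma}
\begin{pf}
On a suitable smooth model of $X$, the maps defined by $(1,x,y)$ and by the
generators of $N$ are morphisms. They define nef classes $L$ and $N'$ such
that $2H-L$ and $2H-N'$ are effective. Hence $\deg Y=L^n$ and
$\deg N=N'L^{n-1}$ lie between $0$ and $(2H)^n$.

By (\ref{orders}), the least order along $b$ of a maximal minor of the
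Jacobian matrix of $(x,y)$ is $\mu_b-1$. Since $dy=\sum p_i\,dx_i$ and the
$p_i$ are regular, all these minors are multiples of the Jacobian of $x$.
Hence $\mu_b-1$ is the coefficient of $b$ in $\mathcal R$. A linear
projection does not increase degrees, so $\deg b\ge b\cdot H^{n-1}$. Every
component of $\mathcal R$ with positive $H$-degree is one of the divisors
$b$.
\end{pf}

\section{Equations and Hamiltonian vector fields}

Let $\Lambda\subset\A^M$ be an integral closed subscheme of codimension
$c\ge1$, over a field of characteristic zero. Let $h_\Lambda(t)$ be the
dimension of the space of restrictions to $\Lambda$ of the polynomials of
degree at most $t$. For $1\le j\le c$, let $e_j$ be the least integer $e$
such that the differentials of the elements of $I(\Lambda)$ of degree at
most $e$ span a space of dimension at least $j$ at the generic point of
$\Lambda$. Set $e_j=\infty$ for $j>c$. We call $e_1\le\dots\le e_c$ the
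\emph{conormal degrees} of $\Lambda$. Choose $f_1,\dots,f_c\in I(\Lambda)$
with $\deg f_j=e_j$ and with independent differentials.

The next lemma is a variant of results of Chardin and Philippon \cite{CP}
and of Walsh \cite{Wa}, in which the equations are required to be
transversal. The argument with derivatives comes from the zero estimates of
\cite{Ph}.

\begin{lemma}\label{hilbert}
We have $e_1\cdots e_c\lesssim\deg\Lambda\le e_1\cdots e_c$, and for all
integers $t\ge1$,
\begin{equation}\label{lower}
h_\Lambda(t)\gtrsim\prod_{i=1}^M\min(t,e_i).
\end{equation}
\end{lemma}
\begin{pf}
By \cite{Ch}, every integral $Z\subset\A^M$ satisfies
\begin{equation}\label{chardin}
h_Z(t)\le(t+1)^{\dim Z}\deg Z .
\end{equation}
Fix $j$ with $1\le j\le c$ and set $\sigma=e_1+\dots+e_j$. Let $W$ be the
component of $\{f_1=\dots=f_j=0\}$ that contains $\Lambda$. It is smooth at
the generic point of $\Lambda$, and $\deg W\le e_1\cdots e_j$. Moreover
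\begin{equation}\label{interp}
h_W(t)\ge\binom{t-\sigma+M-j}{M-j}\deg W\qquad\text{for } t\ge\sigma .
\end{equation}
To see this, extend the scalars and take a general fibre of a general linear
projection $\A^M\to\A^{M-j}$. It meets $W$ transversally at $\deg W$ points.
If $a$ is one of them, write $f_i=\sum_{l=1}^j q_{il}(x_l-a_l)$ on the
fibre. The polynomial $\det(q_{il})$ has degree at most $\sigma$. It is
nonzero at $a$ and vanishes at the other points. The projection of $W$ is
\'etale at these points, so the $\deg W$ determinants are linearly
independent on $W$ over the polynomial ring of $\A^{M-j}$. This gives
(\ref{interp}).

We prove (\ref{lower}) for $t\le e_{j+1}$ by induction on $j\ge0$. A nonzero
element of $I(\Lambda)$ of least degree has nonzero differential along
$\Lambda$. Hence $I(\Lambda)$ has no nonzero element of degree less than
$e_1$, which settles the case $j=0$.

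Let $j\ge1$. By the induction hypothesis at $t=e_j$ and by (\ref{chardin}),
every integral $Z\supset\Lambda$ of codimension $j+q$, $q\ge0$, satisfies
\begin{equation}\label{degZ}
\deg Z\gtrsim e_1\cdots e_j\,e_j^{\,q}.
\end{equation}
We claim that there is an integer $A\ge2$, depending only on $M$, with the
following property: if $t\ge\sigma$ and $4A^Mt<e_{j+1}$, every
$f\in I(\Lambda)$ of degree at most $t$ vanishes on $W$.

This is clear if $j=c$. Assume that $j<c$ and that $f$ does not vanish on
$W$. Order the variables so that the Jacobian of $f_1,\dots,f_j$ with
respect to $x_1,\dots,x_j$ is nonzero on $\Lambda$. For $l>j$ set
\[
D_l\varphi=\frac{\partial(f_1,\dots,f_j,\varphi)}
{\partial(x_1,\dots,x_j,x_l)} .
\]
These derivations raise degrees by at most $\sigma$. They form a frame of
the tangent bundle of $W$ near the generic point of $\Lambda$. If
$\varphi\in I(\Lambda)$ and $\deg\varphi<e_{j+1}$, then
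$D_l\varphi\in I(\Lambda)$, by the definition of $e_{j+1}$.

Set $l_i=A^i\lceil t/\sigma\rceil$ for $0\le i\le M$. The derivatives of $f$
of order at most $l_i$ with respect to the $D_l$ have degree at most
$2l_i\sigma\le4A^Mt$. Hence they vanish on $\Lambda$. Let $Z_i\subset W$ be
their zero set. The dimensions of $Z_0\supset\dots\supset Z_M$ along
$\Lambda$ are less than $\dim W$, so two consecutive ones are equal. Thus
some $Z_i$ and $Z_{i+1}$ have a common component $Z\supset\Lambda$, of
codimension $q\ge1$ in $W$. The equations of $Z_i$ vanish on $W$ to order at
least $(A-1)l_i$ along $Z$. B\'ezout's inequality with multiplicities,
applied to $q$ general linear combinations of them, gives
\[
\big((A-1)l_i\big)^q\deg Z\le(2l_i\sigma)^q\deg W .
\]
Since $\sigma\le Me_j$, this contradicts (\ref{degZ}) when $A$ is large. The
claim is proved.

If $2\sigma\le t<e_{j+1}/(4A^M)$, the claim, (\ref{interp}) and (\ref{degZ})
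give
\[
h_\Lambda(t)=h_W(t)\gtrsim e_1\cdots e_j\,t^{M-j}.
\]
For every integer $t\in[e_j,e_{j+1}]$ there is an integer $t'\le t$, with
$t\lesssim t'$, that equals $e_j$ or lies in this range. Since $h_\Lambda$
is nondecreasing, the induction is complete. The bounds for $\deg\Lambda$
follow from the case $j=c$, where $W=\Lambda$.
\end{pf}

From now on $e_1\le\dots\le e_{n+1}$ are the conormal degrees of
$X^\circ\subset\A^{2n+1}$, and $f_1,\dots,f_{n+1}$ are corresponding
equations.

\begin{corollary}\label{section}
We have $h_\Gamma(t)\gtrsim\prod_{i=1}^{n+1}\min(t,e_i)$ for $t\ge1$.
\end{corollary}
\begin{pf}
Let $e'_i$ be the conormal degrees of $\Gamma$. Since $X^\circ\to\A^n$ is
generically \'etale, the $df_i$ remain independent on the generic fibre.
Hence $e_i'\le e_i$. By lemma \ref{hilbert},
$\prod e_i'\ge d\gtrsim\prod e_i$. Therefore $e_i'\gtrsim e_i$ for all $i$,
and (\ref{lower}) applied to $\Gamma$ gives the result.
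\end{pf}

\begin{lemma}\label{fields}
There are positive integers $a_i\lesssim e_i$ and generically independent
twisted vector fields $v_i\in H^0(\wt X,T_{\wt X}(a_iH))$, $1\le i\le n$.
\end{lemma}
\begin{pf}
Homogenize the $f_i$. Let $v$ be a general point of $\widehat X$. The form
$\omega$ identifies the conormal space of $\widehat X$ at $v$ with its
tangent space $T$. Up to sign it takes $df$ to the Hamiltonian field of $f$,
and $\omega(v,\cdot)$ to the Euler field. Let $j$ be the least index such
that $\omega(v,\cdot)$ is a combination of $df_1,\dots,df_j$. The
Hamiltonian fields of the $f_i$ with $i\ne j$ define sections of
$T_{\PP(V)}(e_i-2)$ that are tangent to $X$ and generically independent on
$X$. Vector fields lift to the normalization \cite{Se} and to its functorial
resolution \cite[section 4]{GKK}. After multiplying by a general quadratic
form we obtain sections of $T_{\wt X}(e_iH)$, $i\ne j$. It remains to show
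that $e_{n+1}\lesssim e_j$.

By Cramer's rule there are homogeneous polynomials $f\in(f_1,\dots,f_j)$ and
$\Delta$ such that $\deg\Delta+2=\deg f\lesssim e_j$, $\Delta\ne0$ on
$\widehat X$, and $df=\Delta\,\omega(v,\cdot)$ along $\widehat X$. For each
$w\in V$ the polynomial
\[
f_w(v)=\partial_wf(v)-\Delta(v)\,\omega(v,w)
\]
vanishes on $\widehat X$. For $u,w\in V$ we have
\[
df_w(u)-df_u(w)=-2\Delta\,\omega(u,w)-d\Delta(u)\,\omega(v,w)
+d\Delta(w)\,\omega(v,u).
\]
Assume that $w\in T$ and $df(u)=0$. Then $df_u(w)=0$, $\omega(v,w)=0$ and
$\omega(v,u)=0$, so $df_w(u)=-2\Delta\,\omega(u,w)$. Hence the common kernel
of $df$ and the $df_w$ is contained in $T^\perp=T$. These differentials
therefore span the conormal space, and $e_{n+1}\le\deg f$.
\end{pf}

\section{Examples}

The examples below combine a Horn--Kapranov parametrization \cite{Ka} with a
Kummer covering, as used by Hirzebruch \cite{Hi} for line arrangements.

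\begin{example}\label{curve}\rm
Let $a\ge3$ be odd. Let $\Sigma\to\PP^1$ be the smooth covering of the
$\tau$-line defined by
\[
\varphi^{\,a}=\prod_{c=1}^a\frac{\tau-c}{\tau+c},\qquad
\psi^{\,a^2}=\prod_{c=1}^a(\tau^2-c^2)^c .
\]
Logarithmic differentiation gives
\begin{equation}\label{horn}
\frac{d\psi}{\psi}=\frac{\tau}{a}\,\frac{d\varphi}{\varphi}.
\end{equation}
If $\varphi^i\psi^j\in\C(\tau)$, its orders $\pm i/a+j/a^2$ at $\tau=\pm1$
are integers, so $a^2\mid j$ and $a\mid i$. Hence the covering is connected,
with group $\mathbb Z/a\times\mathbb Z/a^2$. It ramifies over the $2a$
points $\pm c$ with index at least $a$. By the Hurwitz formula,
$g(\Sigma)\ge a^3(a-2)\ge a^4/3$. The functions $\tau$ and $\varphi$ have
degree $a^3$ on $\Sigma$, and the divisor of poles of $\psi$ is at most
twice that of $\tau$.
\end{example}

\begin{example}\label{sharp}\rm
Let $\tau_i,\varphi_i,\psi_i$ be the functions of example \ref{curve} on the
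$i$-th factor of $\Sigma^q$. Set
\[
x_i=\varphi_i,\qquad y=\psi_1\cdots\psi_q,\qquad p_i=\frac{\tau_i\,y}{a\,x_i}.
\]
By (\ref{horn}) these functions parametrize a Legendrian variety
$X_{q,a}\subset\PP^{2q+1}$. It is birational to $\Sigma^q/G$, where $G$
multiplies the $\psi_i$ by $a^2$-th roots of unity with product $1$. The
order of $G$ is $a^{2q-2}$.

The functions $1$, $x_i$, $p_i$ and $z=y(1-\sum\tau_i/2a)$ have their poles
bounded by the divisor
$\sum_i\big((\varphi_i)_0+(\varphi_i)_\infty+3(\tau_i)_\infty\big)$, which
has degree $5a^3$ on each factor. Hence
\[
\deg X_{q,a}\le q!\,(5a^3)^q/a^{2q-2}=q!\,5^q\,a^{q+2}.
\]
Decompose $H^0(\Sigma,K_\Sigma)=\bigoplus V_\chi$ according to the $a^2$
characters of $\mathbb Z/a^2$. The $G$-invariant $q$-forms on $\Sigma^q$ are
the elements of $\bigoplus V_\chi^{\otimes q}$, and they descend to
holomorphic forms on a resolution of the quotient. By convexity,
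\[
p_g(X_{q,a})=\sum_\chi(\dim V_\chi)^q\ge a^2\big(g(\Sigma)/a^2\big)^q
\ge3^{-q}a^{2q+2}.
\]
For $n>q$, add coordinates $x_i,p_i$, $q<i\le n$, with $x_i$ free and
$p_i=0$. We get a Legendrian subvariety of $\PP^{2n+1}$ of the same degree,
birational to $X_{q,a}\times\PP^{n-q}$. Its resolutions have at least
$3^{-q}a^{2q+2}$ independent holomorphic $q$-forms.
\end{example}

\section{The Higgs bundle of the front}

The trivial bound for $h_\Gamma$ is $d$. In degrees comparable to $k$ the
contact condition improves it by a factor $k$. Set $\delta=2^nd$.

\begin{theorem}\label{key}
Assume that $s=\lfloor\kappa/16\delta\rfloor\ge1$. Then
\[
h_\Gamma(\lfloor s/2\rfloor)\le160\,\delta^2/\kappa .
\]
\end{theorem}

We need three lemmas. Let $D$ be a simple normal crossing divisor on a
smooth projective variety $\overline P$ of dimension $m\ge2$. A
\emph{logarithmic Higgs sheaf} is a torsion free sheaf $E$ with an
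$\OO$-linear action of $T_{\overline P}(-\log D)$ by commuting
endomorphisms. Stability is tested on invariant subsheaves. We use the
following theorem of Mochizuki \cite[theorem 6.5]{Mo}, with trivial
parabolic structure: if $E$ is reflexive and slope stable with respect to an
ample class $L$, then
\begin{equation}\label{BG}
\ch_2(E)\,L^{m-2}\le\frac{c_1(E)^2L^{m-2}}{2\rk E}.
\end{equation}

\begin{lemma}\label{bogomolov}
Let $L$ be a nef divisor with $L^m>0$, and define slopes by
$\mu(Q)=c_1(Q)L^{m-1}/(L^m\rk Q)$. If $Q_i$ are the Harder--Narasimhan
quotients of a logarithmic Higgs sheaf $E$, then
\[
\frac{\ch_2(E)\,L^{m-2}}{L^m}\le\frac12\sum_i\rk(Q_i)\,\mu(Q_i)^2 .
\]
\end{lemma}
\begin{pf}
Refine the filtration so that its quotients are torsion free and stable.
This does not change the right hand side, so we can assume that $E$ is
stable. Passing to the reflexive hull does not decrease $\ch_2(E)L^{m-2}$.
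Let $L_0$ be ample. The numbers $c_1(E')L^iL_0^{m-1-i}$ are bounded above
for $E'\subset E$, and $c_1(E')L^{m-1}$ is an integer. Hence $E$ is stable
with respect to $L+\epsilon L_0$ for small rational $\epsilon>0$. Apply
(\ref{BG}), let $\epsilon\to0$, and use the Hodge index inequality
$(c_1^2L^{m-2})L^m\le(c_1L^{m-1})^2$.
\end{pf}

Let $Z_1,\dots,Z_r\subset\PP^m$ be the closures of the distinct images of
the divisors $b$ of lemma \ref{front} with $\mu_b>1$. Set $u_0=y-c_0$ and
$u_i=x_i-c_i$, with general constants $c_i$. Let $B$ be the union of the
hyperplanes $u_i=0$ and the hyperplane at infinity. It contains neither $Y$
nor any $Z_i$.

Let $R_j$ be the space of forms of degree $j$ in $\xi_0,\dots,\xi_n$. We
identify $T_{\PP^m}(-\log B)$ with $R_1\otimes\OO$ by
$\xi_i=u_i\,\partial/\partial u_i$. The functions
\[
\lambda_0=\alpha(\xi_0)=u_0,\qquad \lambda_i=\alpha(\xi_i)=-p_iu_i
\]
are rational on $Y$. Let $\varepsilon$ denote restriction to $Y$ followed by
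the substitution $\xi_i\mapsto\lambda_i$. Since $X$ is Legendrian, a vector
field $v$ is tangent to $Y$ if and only if $\varepsilon(v)=0$. Let $N$ be
the sheaf on $\wt Y$ generated by the $\lambda_i$. By lemma \ref{front},
$0\le\deg N\le\delta$.

The Higgs bundle that we have in mind is
\[
\OO\oplus(R_1\otimes\OO)\oplus\dots\oplus(R_{s-1}\otimes\OO)\oplus
\ker\big(\varepsilon:R_s\otimes\OO\to N^s\big),
\]
on which the vector fields tangent to $B$ and $Y$ act by multiplication.
Since $Y$ is singular we have to modify it, and to keep track of $\ch_2$.

We work over an open set $U\subset\PP^m$ whose complement has codimension at
least $3$. We will shrink $U$ finitely many times, keeping this property. In
this way we can assume that the normalizations and the centres below are
smooth, and that the rank one sheaves on these normalizations are
invertible.

Let $P\to U$ be a projective, generically finite morphism from a smooth
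variety, \'etale over the generic point of $Y$. Let $Y_P$ be the strict
transform of $Y$, with normalization $\nu:\wt Y_P\to P$. Let $B_P$ be a
simple normal crossing divisor that contains the inverse image of $B$ and no
component of $Y_P$. Then $\T_P=T_P(-\log B_P)$ is a subsheaf of
$R_1\otimes\OO_P$. Let $N_P$ be the line bundle on $\wt Y_P$ generated by
the rational functions $\varepsilon(v)$, $v\in\T_P$. A \emph{model} consists
of $(P,B_P)$, a vector bundle $S\subset R_s\otimes\C(P)$ and a line bundle
$F$ of rational functions on $\wt Y_P$, such that:
\begin{enumerate}
\item[(i)] $S=R_s\otimes\OO_P$ at the generic point of each divisor that is
not contracted in $U$;
\item[(ii)] $\T_P\cdot R_{s-1}\subset S$;
\item[(iii)] $\varepsilon(S)\subset F$.
\end{enumerate}
A general plane of $\PP^m$ lies in $U$, and its inverse image in $P$ is a
smooth projective surface. Degrees of classes of codimension $2$ on $P$, and
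of line bundles on $\wt Y_P$, are computed over this plane. Set
\[
\Phi=\deg\ch_2(S)-\deg F+\tfrac12\deg N_P .
\]

\begin{lemma}\label{blowup}
Given a model, let $Z\subset Y_P$ be an irreducible subvariety of
codimension $2$ in $P$ whose image has codimension $2$ in $U$. Let $P'$ be
the blow-up of $Z$, and let $B_{P'}$ be the union of the exceptional divisor
and the inverse image of $B_P$. There is a model on $(P',B_{P'})$ with
$\Phi'\ge\Phi$. If $Z\not\subset B_P$, we can arrange that
\begin{equation}\label{gain}
\Phi'-\Phi=\tfrac12(\ell-w)\deg Z,
\end{equation}
where $\ell$ is the generic rank on $Z$ of $\nu_*(F/\I_ZF)$, and $w$ is that
of the image $\mathcal W$ of $S$ in this sheaf.
\end{lemma}
\begin{pf}
After shrinking $U$ we have $\wt Y_{P'}=\wt Y_P$, and $\mathcal W$ is a
vector bundle on $Z$. We can also assume that, in local coordinates with
$Z=\{w_1=w_2=0\}$, the divisor $B_P$ is empty, $\{w_1=0\}$ or
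$\{w_1w_2=0\}$. In the last case $\T_{P'}$ is the pullback of $\T_P$. We
then pull back $S$ and keep $F$, and $\Phi$ does not change.

In the other cases let $\mathcal V\subset\T_P$ be the sheaf of fields
tangent to $Z$. It is generated by the $\partial_{\zeta_l}$ together with
\[
w_i\partial_{w_j}\ \ (i,j=1,2),\qquad\text{respectively}\qquad
w_1\partial_{w_1},\ w_1\partial_{w_2},\ w_2\partial_{w_2}.
\]
These fields lift to $P'$ and generate $\T_{P'}$, as one sees in the two
charts of the blow-up. Let $b$ be a prime divisor of $\wt Y_P$ over $Z$. By
(\ref{orders}), the least orders along $b$ of $\beta$ on $\T_P$ and on
$\mathcal V$ are $\mu_b-1$ and $2\mu_b-1$ in the first case. They are
$a_1-1$ and $a_1-1+\mu_b$ in the second case. On vector fields,
$\varepsilon$ is a rational multiple of $\beta$. Therefore
$N_{P'}=\I_ZN_P$.

Let $S'$ be the kernel of the map from the pullback of $S$ onto the pullback
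of $\mathcal W$, which is a vector bundle on the exceptional divisor. Then
$S'$ is locally free. Set $F'=\I_ZF$. Conditions (i) and (iii) are clear. By
(ii) and (iii), $N_P\,\varepsilon(R_{s-1})\subset F$. If $v\in\mathcal V$
and $\varphi\in R_{s-1}$, it follows that
$\varepsilon(v\varphi)\in\I_ZF$, so $v\varphi$ maps to zero in $\mathcal W$.
This proves (ii) for $S'$.

Over a general plane the exceptional divisor consists of $\deg Z$ curves of
self-intersection $-1$, and the pullback of $\mathcal W$ is trivial on them.
Hence $\deg\ch_2(S')=\deg\ch_2(S)-\frac12w\deg Z$. The degrees of $F$ and
$N_P$ both drop by $\ell\deg Z$. This gives (\ref{gain}), and $w\le\ell$.
\end{pf}

A single blow-up gains nothing at an ordinary cusp, where $\ell=w=2$. For
this reason we begin with a double covering.

\begin{lemma}\label{model}
There is a model, obtained by blowing up a double covering of $U$, such that
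$Y_P$ is smooth, $Y_P+B_P$ has simple normal crossings, and
$\Phi\ge\kappa/4-2s\delta$.
\end{lemma}
\begin{pf}
Let $D_0$ be a general hypersurface of large even degree that contains
$Z_1,\dots,Z_r$. It is smooth at a general point of each $Z_i$, and its
local equation has order $\mu_b$ along every divisor $b$ of $\wt Y$ over
$Z_i$. Away from the $Z_i$, Bertini's theorem applies. Hence, after
shrinking $U$, the hypersurface $D_0$ is smooth and transversal to $B$. No
component of $D_0\cap Y$ lies in $B$, and along the components other than
the $Z_i$ the front is smooth and transversal to $D_0$.

Let $P\to U$ be the double covering branched along $D_0$, and let $B_P$ be
the inverse image of $B$. At a general point of a component $Z$ of
$D_0\cap Y$, take coordinates with $Z=\{w_1=w_2=0\}$ and $D_0=\{w_1=0\}$.
Then $P$ is given by $\varpi^2=w_1$, and $\partial_{w_2}$ is a section of
$\T_P$. For each $b$ over $Z$ we have $a_1=\mu_b$, so
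$\varepsilon(\partial_{w_2})$ generates $N$ along $b$ by (\ref{orders}).
Hence $N_P$ is the pullback of $N$. Set $S=R_s\otimes\OO_P$ and $F=N_P^s$.
This is a model, and $\Phi=(1-2s)\deg N\ge-2s\delta$.

Now blow up the reduced inverse image $Z'=\{\varpi=w_2=0\}$ of each $Z=Z_i$.
At a general point of a divisor $b$ over $Z$, choose $t$ so that
$w_1=t^{\mu}$, where $\mu=\mu_b$. Over this point $\wt Y_P$ is the
normalization of $\varpi^2=t^\mu$, and $\I_{Z'}$ generates the ideal
$(\varpi)$. The quotient by this ideal has transversal length $\mu$, and
$t^{\lceil\mu/2\rceil}$ vanishes in it. Since
$\OO_P=\OO_U\oplus\varpi\OO_U$ locally, the image of $S$ in $F/\varpi F$ is
contained in the image of the sheaf $N^s$ of $\wt Y$. Therefore
\[
\ell=\sum_b\mu_b\,[b:Z],\qquad w\le\sum_b\lceil\mu_b/2\rceil\,[b:Z],
\]
where $[b:Z]$ is the degree of $b\to Z$. We have
$\lfloor\mu/2\rfloor\ge(\mu-1)/2$ and $\deg b=[b:Z]\deg Z$. By (\ref{gain})
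and lemma \ref{front}, these blow-ups increase $\Phi$ by at least
$\kappa/4$.

The locus where $Y_P$ is singular, or $Y_P+B_P$ does not have simple normal
crossings, has finitely many components with image of codimension $2$ in
$U$. At their generic points we have reduced curves in regular schemes of
dimension $2$. Embedded resolution of curves removes these components by
finitely many blow-ups of the kind considered in lemma \ref{blowup}, and
$\Phi$ does not decrease. The remaining components are removed by shrinking
$U$.
\end{pf}

\noindent Proof of theorem \ref{key}.
Take the model of lemma \ref{model}. Replacing $F$ by the image of $S$ does
not decrease $\Phi$, so we assume that $\varepsilon:S\to F$ is onto. Let
$E_s$ be its kernel. Since $Y_P+B_P$ has simple normal crossings, $N_P$ is
the normal bundle of $Y_P$. By Riemann--Roch, the sheaf $F$, viewed on $P$,
has $\deg\ch_2=\deg F-\frac12\deg N_P$. Hence $\deg\ch_2(E_s)=\Phi$. Set
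\[
E=\bigoplus_{j<s}(R_j\otimes\OO_P)\oplus E_s .
\]
Let $T_P(-\log(B_P+Y_P))$ act by multiplication, and by zero on $E_s$. The
action is well defined by (ii), because $\varepsilon$ vanishes on the fields
tangent to $Y_P$.

Choose a smooth projective compactification $\overline P\to\PP^m$ of $P$
such that $D_\infty=\overline P\setminus P$ is a divisor, and its union $D$
with the closure of $B_P+Y_P$ has simple normal crossings. Extend the
trivial summands trivially, and extend $E_s$ to a reflexive sheaf. After
twisting this last sheaf by a large multiple of $D_\infty$, we get a
logarithmic Higgs sheaf on $(\overline P,D)$, still denoted by $E$. Let $L$
be the pullback of the hyperplane class of $\PP^m$. Then $L^m=2$,
\[
\ch_2(E)L^{m-2}=\Phi,\qquad c_1(E)L^{m-1}=-2\deg Y .
\]

By (i), $E$ is a subsheaf of a trivial bundle along every divisor of
positive $L$-degree. Hence the slopes of its Harder--Narasimhan quotients
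are at most $0$. Their sum, weighted by the ranks, is
$-\deg Y\ge-\delta$. Let $Q$ be the last quotient, with rank $\rho$ and
slope $-\eta$. Lemmas \ref{bogomolov} and \ref{model} give
\[
\frac{\kappa}{16}\le\frac{\kappa}{8}-s\delta\le\frac{\Phi}{2}
\le\frac{\eta\,\delta}{2}.
\]
Thus $\eta\ge\kappa/8\delta$. Since $\rho\eta\le\delta$,
\begin{equation}\label{rank}
\rho\le8\delta^2/\kappa .
\end{equation}

The generic fibre of the kernel of $E\to Q$ is an ideal of the truncated
polynomial ring $\bigoplus_{j\le s}R_j\otimes\C(P)$. The degree of a
saturated subsheaf of $E$ is computed along the divisors that are not
contracted in $\PP^m$, where $E$ is pulled back from $\PP^m$. By uniqueness
of the Harder--Narasimhan filtration, the ideal is invariant under the
involution of $\C(P)$ and under the automorphisms that multiply $R_j$ by
$c^j$, $c\in\C^*$. It therefore comes from a graded ideal $\bigoplus I_j$
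defined over $\C(\PP^m)=\K(y)$.

Let $G_j\subset R_j\otimes\OO_{\PP^m}$ be the saturated subsheaf with
generic fibre $I_j$, and let $M_j$ be the quotient. Each $M_j$ is globally
generated, so $\deg M_j\ge0$, and $\sum\rk M_j=\rho$. Comparing $Q$ with
$\bigoplus M_j$ at the generic point of $Y$, we find
\[
-\rho\eta=\begin{cases}
\sum\deg M_j&\text{if }\varepsilon(G_s)\ne0,\\
\sum\deg M_j-\deg Y&\text{if }\varepsilon(G_s)=0.
\end{cases}
\]
Since $\eta>0$, the second case holds and $\sum\deg M_j<\delta$. Moreover
$\varepsilon(G_j)=0$ for all $j$, because $\xi_0^{s-j}G_j\subset G_s$ and
$\lambda_0\ne0$. There are more than $s/2$ integers in $[s/2,s]$. By
averaging, one of them, say $j$, satisfies
\begin{equation}\label{average}
\rk M_j\le4\rho/s,\qquad \deg M_j\le4\delta/s .
\end{equation}

Set $t=\lfloor s/2\rfloor$. Let $\Pi$ be the space of elements of
$R_j\otimes\K[y]$ of degree at most $t$ in $y$. We have
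$p_i=-\lambda_i/u_i$ with $u_i\in\K$, and $\lambda_0=y-c_0$. For a monomial
$y^ip^\gamma$ of degree at most $t\le j$, the function
$\lambda_0^{\,j}y^ip^\gamma$ is a $\K$-multiple of
\[
y^i(y-c_0)^{|\gamma|}\cdot\lambda_0^{\,j-|\gamma|}
\lambda_1^{\gamma_1}\cdots\lambda_n^{\gamma_n},
\]
so it belongs to $\varepsilon(\Pi)$. Hence
$h_\Gamma(t)\le\dim_\K\varepsilon(\Pi)$. The elements of $\Pi\cap I_j$ are
sections of $G_j$ at the generic point of $Y$, so $\varepsilon$ vanishes on
them.

On the projective line over $\K$ with coordinate $y$, the subspace $I_j$
defines a quotient bundle $M$ of $R_j\otimes\OO$, of rank $\rk M_j$. Its
Pl\"ucker coordinates are those of $M_j$, viewed as polynomials in $y$.
Hence $\deg M\le\deg M_j$. The space $\Pi/(\Pi\cap I_j)$ embeds into
$H^0(M(t))$, and $M$ is globally generated. By (\ref{rank}) and
(\ref{average}), and since $t+1\le s$ and $s\ge\kappa/32\delta$,
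\[
h_\Gamma(t)\le(t+1)\rk M+\deg M\le4\rho+\frac{4\delta}{s}
\le\frac{160\,\delta^2}{\kappa}.
\]
\hfill q.e.d.

\section{The genus}

For $1\le q\le n$, let $t_q$ be the least positive integer $t$ such that
$K_{X_q}-tH$ is not big.

\begin{lemma}\label{threshold}
We have $t_1\gtrsim k$, and $t_q\lesssim\min(k,e_{n+1-q})$ for
$1\le q\le n$.
\end{lemma}
\begin{pf}
We have $(K_{X_q}-tH)H^{q-1}=2g-2-(q-1+t)d$. A big class has positive
degree, and on a curve the converse holds. Hence $t_q\lesssim k\lesssim t_1$.

Set $i=n+1-q$ and $a=a_1+\dots+a_i$, with the notation of lemma
\ref{fields}. The variety $X_q$ is cut out by $i-1$ general hyperplanes. At
its general point, $v_1,\dots,v_i$ are independent and generate its normal
space. Contracting $v_1\wedge\dots\wedge v_i$ with the determinant of the
conormal bundle, we get a nonzero section of $T_{X_q}((a+i-1)H)$.
Contraction with this section is a nonzero map
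\[
\OO\big(K_{X_q}-(a+i-1)H\big)\to\Omega^{q-1}_{X_q}.
\]
By the Bogomolov--Sommese theorem \cite[corollary 6.9]{EV}, an invertible
subsheaf of $\Omega^{q-1}$ has Iitaka dimension at most $q-1$. Hence
$t_q\le a+i-1\lesssim e_i$.
\end{pf}

\begin{lemma}\label{volume}
Let $c\ge0$ be an integer. Both $h^0(X_q,K_{X_q}+cH)$ and
$\vol(K_{X_q}+cH)$ are at most $C(n,c)\,d\,t_1\cdots t_q$.
\end{lemma}
\begin{pf}
The divisor $K_{X_q}-(t_q+1)H$ has no sections, since otherwise
$K_{X_q}-t_qH$ would be big. We have
$(K_{X_q}+H)|_{X_{q-1}}=K_{X_{q-1}}$. Restricting $c+t_q+1$ times to
$X_{q-1}$ gives
\[
h^0(K_{X_q}+cH)\le(c+t_q+1)\,h^0(K_{X_{q-1}}+cH).
\]
In the same way, for $l\ge1$,
\[
h^0\big(l(K_{X_q}+cH)\big)\le h^0\big(l(K_{X_q}-t_qH)\big)
+l(c+t_q)\,h^0\big(l(K_{X_{q-1}}+cH)\big).
\]
The first term on the right is $o(l^q)$. Hence
$\vol(K_{X_q}+cH)\le q(c+t_q)\vol(K_{X_{q-1}}+cH)$. Both inductions start
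from the $d$ points of $X_0$.
\end{pf}

\begin{theorem}\label{halphen}
The sectional genus $g=(k-1)d$ and the conormal degrees of $X$ satisfy
\[
k^2\prod_{i=1}^n\min(k,e_i)\lesssim d .
\]
In particular, if $X$ lies on no hypersurface of degree less than
$d^{1/(n+2)}$, then $g\lesssim d^{\,1+1/(n+2)}$.
\end{theorem}
\begin{pf}
If $\kappa<32\delta$, then $k\lesssim1$ and there is nothing to prove.
Otherwise the integer $t=\lfloor s/2\rfloor$ of theorem \ref{key} satisfies
$t\ge1$ and $t\gtrsim k$. By lemma \ref{threshold},
$e_{n+1}\ge e_n\gtrsim t_1\gtrsim k$. Corollary \ref{section} and theorem
\ref{key} give
\[
k\prod_{i=1}^n\min(k,e_i)\lesssim h_\Gamma(t)\lesssim d/k .
\]
If $k$ and all the $e_i$ are at least $d^{1/(n+2)}$, this yields
$k\lesssim d^{1/(n+2)}$, which proves the last statement.
\end{pf}

\begin{theorem}\label{genus}
Let $X\subset\PP^{2n+1}$ be an irreducible Legendrian variety of degree $d$,
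and let $\wt X$ be a resolution of $X$.

\emph{(a)} For $1\le q\le n$ we have
$h^0(\wt X,\Omega^q)\lesssim d^{\,2-2/(q+2)}$. For every large $d$ there is
such a variety of degree at most $d$ with
$h^0(\wt X,\Omega^q)\gtrsim d^{\,2-2/(q+2)}$.

\emph{(b)} For each integer $c\ge0$ we have
$\vol(K_{\wt X}+cH)\le C(n,c)\,d^{\,2-2/(n+2)}$.

\emph{(c)} If $X$ is smooth, then $b_q(X)\lesssim d^{\,2-2/(q+2)}$ for
$1\le q\le n$, and the absolute value of each Chern number of $X$ is
$\lesssim d^{\,2-2/(n+2)}$.
\end{theorem}
\begin{pf}
The invariants do not depend on the resolution, and we can assume $d\ge2$.
Set $\theta=t_1\cdots t_q$. By lemma \ref{threshold} and theorem
\ref{halphen}, $\theta\lesssim k^q$ and $\theta\lesssim d/k^2$. Hence
$\theta^{q+2}=\theta^2\theta^q\lesssim d^q$. By lemma \ref{volume},
\begin{equation}\label{final}
h^0(X_q,K_{X_q}+cH),\ \ \vol(K_{X_q}+cH)\ \le\ C(n,c)\,d^{\,2-2/(q+2)} .
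\end{equation}
The case $q=n$ gives (b). By Kawamata--Viehweg vanishing,
$H^q(X_i,\OO(-H))=0$ for $i>q$. Hence $H^q(\wt X,\OO)$ injects into
$H^q(X_q,\OO)$. Hodge symmetry and (\ref{final}) give the upper bound of
(a). The lower bound is example \ref{sharp}, with $a$ the largest odd
integer such that $q!\,5^qa^{q+2}\le d$.

Assume that $X$ is smooth. The bundle $\Omega_{X_q}(2H)$ is globally
generated. Hence $\mathcal F=\Omega_{X_q}(3H)$ and $c_1(\mathcal F)-H$ are
nef. By \cite[corollary 2.6]{DPS}, each monomial of degree $q$ in $H$ and
the Chern classes of $\mathcal F$ lies between $0$ and
$c_1(\mathcal F)^q=\vol(K_{X_q}+3qH)$. By (\ref{final}), the Chern numbers
of $X_q$, and in particular its Euler characteristic, have absolute value
$\lesssim d^{\,2-2/(q+2)}$. The Lefschetz theorem and Poincar\'e duality
give
\[
b_q(X)\le b_q(X_q)\le|\chi(X_q)|+2\sum_{i<q}b_i(X),
\]
and (c) follows by induction on $q$.
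\end{pf}

The polar degrees of a projective variety $Z$ are the multidegrees of its
conormal variety. Let $\pol(Z)$ be their sum, which is also the generic
Euclidean distance degree of $Z$ \cite{DHOST}.

\begin{corollary}\label{polar}
Every irreducible complex projective variety $Z$ of dimension $n$ satisfies
\[
p_g(Z)\le C(n)\,\pol(Z)^{\,2-2/(n+2)},
\]
where $p_g$ is the geometric genus of a resolution. The exponent is optimal
for every $n$.
\end{corollary}
\begin{pf}
A general projection to $\PP^{n+1}$ is birational onto its image and
preserves the polar degrees \cite{Pi}. Hence we can assume that $Z$ is a
hypersurface. Take general affine coordinates $(x,y)$. The functions $x$,
$y$ and $p_i=\partial y/\partial x_i$ map $Z$ birationally onto a Legendrian
variety $X$. On the conormal variety of $Z$, the functions $1,x_i,p_i,z$ are
quotients of sections of $\OO(1,1)$ by one such section. Hence
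$\deg X\le2^n\pol(Z)$, and theorem \ref{genus} applies.

Conversely, let $Z$ be the front of the variety $X_{n,a}$ of example
\ref{sharp}. Its points and its tangent hyperplanes have coordinates of
degree at most $2$ in $(x,p,z)$. As in lemma \ref{front}, each polar degree
of $Z$ is at most $2^n\deg X_{n,a}\lesssim a^{n+2}$, while
$p_g(Z)\gtrsim a^{2n+2}$.
\end{pf}

\end{document}
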